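\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\im}{\operatorname{Im}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title[Polynomials in Infinitesimally Free Operators]{The Distribution of Anticommutators, Commutators, and Polynomials in Infinitesimally Free Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

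\begin{document}

\begin{abstract}
Mingo and Tseng computed the infinitesimal distribution of the anticommutator and the commutator of two infinitesimally free operators when all moments of one of them vanish. We remove this hypothesis. The answer is a closed formula in terms of four scalar subordination functions, and it extends to a determinantal formula for every non-commutative polynomial. For self-adjoint polynomials we show that the infinitesimal distribution is the derivative of a bounded function, with a bound that is optimal for the anticommutator, the commutator, and all multi-affine polynomials. It need not be a signed measure. As an application we show that the law of a polynomial in free variables is a Lipschitz function of the marginal laws for the Kolmogorov distance.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Moving a few eigenvalues of a large random matrix does not change its limit distribution, but it does change the term of order $1/N$, and this is where outliers are recorded. The rule for computing this term for several independent, unitarily invariant matrices is infinitesimal freeness; see Belinschi and Shlyakhtenko \cite{BS}, F\'evrier and Nica \cite{FN}, and Shlyakhtenko \cite{Sh}.

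Mingo and Tseng \cite[\S3]{MT} considered infinitesimally free $x_1$ and $x_2$ with $x_2$ \textit{infinitesimal}, meaning that $\phi(x_2^n)=0$ for $n\ge1$. This is the case of a pure signal of small rank. They proved that the infinitesimal cumulants of $p=x_1x_2+x_2x_1$ are
\begin{equation}\label{eq:MT}
\kappa_n'(p)=(\alpha^n+\beta^n)\,\kappa_n'(x_2),\qquad \alpha,\beta=\phi(x_1)\pm\sqrt{\phi(x_1^2)},
\end{equation}
and that the same holds for $i(x_1x_2-x_2x_1)$ with $\alpha,\beta=\pm\sqrt{\kappa_2(x_1)}$. The corresponding spectra had been found by Collins, Hasebe, and Sakuma \cite{CHS}. Other polynomials in this regime are treated in \cite{AC} and \cite{CLS}. In this paper both operators may carry noise as well as signal.

Without the hypothesis on $x_2$ the problem contains that of the ordinary free commutator and anticommutator. The former was solved by Nica and Speicher \cite{NS98}. The latter has been described by Vasilchuk \cite{Va}, by F\'evrier, Mastnak, Nica, and Szpojankowski \cite{FMNS}, and by Perales \cite{Pe}; see also \cite{LS}. For a general polynomial one has linearization and operator-valued subordination \cite{BMS}. Belinschi, Bercovici, and Capitaine \cite{BBC} used these to locate outliers, and Tseng \cite{T} gave the infinitesimal version of operator-valued convolution. Frameworks for spiked models are developed in \cite{CDG}, \cite{CG}, and \cite{FH}. These tools determine the infinitesimal moments implicitly. Our aim is an explicit formula, together with sharp information on what kind of object the infinitesimal distribution is.

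We show that (\ref{eq:MT}) survives for arbitrary infinitesimally free $x_1$ and $x_2$, and for $p=ax_1x_2+bx_2x_1$ with any $a,b\in\bC$, in the form
\[
\sum_{n\ge1}\frac{\kappa_n'(p)}{n}\,G_p(z)^n=\sum_{j=1}^2\sum_{n\ge1}\frac{\big(\alpha_j(z)^n+\beta_j(z)^n\big)\,\kappa_n'(x_j)}{n}\,G_p(z)^n .
\]
Here $\alpha_j$ and $\beta_j$ are given by the same quadratic equation as in (\ref{eq:MT}), but the mean and variance in it are taken after reweighting by the reciprocal of a quadratic polynomial (Theorem \ref{thm:main}). For an arbitrary polynomial $P$ the quadratic is replaced by a determinant of size $r_j$, the rank of the free difference quotient $\partial_jP$ (Theorem \ref{thm:determinant}).

In the setting of \cite{MT}, if the infinitesimal distribution of $x_2$ is a signed measure then so is that of $p$. This is false in general, for both the anticommutator and the commutator (Theorem \ref{thm:not a measure}). What is preserved, by every self-adjoint polynomial, is the existence of a bounded spectral shift function $\xi$, and
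\[
\|\xi_P\|_\infty\le r_1\|\xi_1\|_\infty+\cdots+r_k\|\xi_k\|_\infty
\]
(Theorem \ref{thm:shift}). The constant $r_j$ is optimal whenever $P$ is affine in $x_j$. Integrating this estimate gives the same inequality for the Kolmogorov distance between polynomials in free variables (Theorem \ref{thm:kolmogorov}). For $P=x_1+x_2$ that inequality is due to Bercovici and Voiculescu \cite{BV}.

In \S\ref{sec:preliminaries} we fix notation. In \S\ref{sec:commutator} we treat the anticommutator and the commutator, and in \S\ref{sec:polynomials} arbitrary polynomials; these two sections are algebraic and assume no positivity. In \S\ref{sec:shift} we turn to self-adjoint polynomials, and in \S\ref{sec:kolmogorov} to the Kolmogorov distance.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Infinitesimal Free Independence}\label{ss:freeness}

Only joint distributions matter to us, so we work in the algebra $\cP=\bC\langle x_1,\dots,x_k\rangle$ of non-commutative polynomials. It carries linear functionals $\phi$ and $\phi'$ with $\phi(1)=1$ and $\phi'(1)=0$. The \textit{infinitesimal distribution} of $x_j$ is the pair of functionals on $\bC[t]$ given by $\mu_j(f)=\phi(f(x_j))$ and $\mu_j'(f)=\phi'(f(x_j))$.

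A \textit{reduced word} is a product $a_1\cdots a_n$, $n\ge1$, with $a_m\in\bC[x_{i_m}]$, $\phi(a_m)=0$, and $i_m\ne i_{m+1}$ for all $m$. It is \textit{cyclically reduced} if also $n\ge2$ and $i_n\ne i_1$. The algebra $\cP$ is the direct sum of $\bC1$ and of the spans of the reduced words of each type $(i_1,\dots,i_n)$. Throughout the paper $x_1,\dots,x_k$ are \textit{infinitesimally free} \cite{BS,FN}: for each reduced word,
\begin{equation}\label{eq:freeness}
\phi(a_1\cdots a_n)=0,\qquad \phi'(a_1\cdots a_n)=\sum_{m=1}^n\phi'(a_m)\,\phi(a_1\cdots a_{m-1}a_{m+1}\cdots a_n).
\end{equation}

Let $\phi_s$ be the free product of the functionals $\mu_j+s\mu_j'$. Then $\phi_s(Q)$ is a polynomial in $s$ for each $Q\in\cP$, and
\begin{equation}\label{eq:derivative}
\phi=\phi_0,\qquad \phi'=\frac{d}{ds}\Big|_{s=0}\phi_s
\end{equation}
(see \cite[\S2.2]{BS}). Thus the pairs $(\mu_j,\mu_j')$ can be prescribed freely. A free product of traces is a trace \cite[Lect.~5]{NS}, so $\phi$ and $\phi'$ are traces. We shall use the following standard characterization.

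\begin{lem}\label{lem:trace}
The functional $\phi'$ is the only trace on $\cP$ that restricts to $\mu_j'$ on each $\bC[x_j]$ and vanishes on all cyclically reduced words.
\end{lem}

\begin{proof}
If $a_1\cdots a_n$ is cyclically reduced, then each $a_{m+1}\cdots a_na_1\cdots a_{m-1}$ is reduced. As $\phi$ is a trace, every term of the sum in (\ref{eq:freeness}) vanishes. If a reduced word has $n\ge3$ and $i_n=i_1$, then any trace takes the same value on it as on $(a_na_1)a_2\cdots a_{n-1}$, which is a combination of shorter reduced words. Uniqueness follows by induction on $n$.
\end{proof}

\subsection{Transforms}

Functionals are applied to formal series coefficient by coefficient. For $y\in\cP$ let $G_y(z)=\phi((z-y)^{-1})$ and $g_y(z)=\phi'((z-y)^{-1})$. The infinitesimal free cumulants $\kappa_n'(y)$ of \cite{FN} satisfy $g_y=-G_y'\sum_{n\ge1}\kappa_n'(y)G_y^{n-1}$ (see \cite{M}). Integrating and putting $w=1/z$, we get
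\begin{equation}\label{eq:cumulants}
-\phi'\big(\log(1-wy)\big)=\sum_{n\ge1}\frac{\kappa_n'(y)}{n}\Big(w\,\phi\big((1-wy)^{-1}\big)\Big)^n .
\end{equation}
Adding a scalar to $y$ does not change any $\kappa_n'(y)$.

\subsection{The Free Difference Quotient}\label{ss:rank}

Let $\partial_j:\cP\to\cP\otimes\cP$ be the linear map sending a monomial $Q$ to $\sum_{Q=ux_jv}u\otimes v$. It is a derivation, and $(\partial_j\otimes\mathrm{id})\partial_j=(\mathrm{id}\otimes\partial_j)\partial_j$. We make $\cP$ a $*$-algebra by $x_j^*=x_j$.

\begin{defn}
For $P\in\cP$, consider the matrix indexed by monomials whose $(u,v)$ entry is the coefficient of $ux_jv^*$ in $P$. We denote its rank by $r_j$. If $P=P^*$ this matrix is Hermitian, and we denote its numbers of positive and negative eigenvalues by $r_j^+$ and $r_j^-$.
\end{defn}

Thus $r_j$ is at most the number of occurrences of $x_j$ in $P$, and
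\begin{equation}\label{eq:legs}
\partial_jP=\sum_{m=1}^{r_j}u_m\otimes\tilde u_m
\end{equation}
where each of the families $(u_m)$ and $(\tilde u_m)$ is linearly independent. If $P=P^*$, diagonalizing the matrix lets us take $\tilde u_m=\epsilon_mu_m^*$, with $r_j^+$ of the signs $\epsilon_m$ equal to $1$ and $r_j^-$ equal to $-1$. For the anticommutator and the commutator $r_j^+=r_j^-=1$.

\subsection{Spectral Shift Functions}

\begin{defn}
A functional $\mu'$ on $\bC[t]$ has \textit{spectral shift function} $\xi$ if $\xi\in L^\infty(\bR)$ is real and compactly supported, and $\mu'(f)=\int f'(t)\xi(t)\,dt$ for all polynomials $f$.
\end{defn}

The name comes from Krein's trace formula \cite{K}. The function $\xi$ is unique when it exists. A compactly supported finite signed measure $\mu'$ of total mass $0$ has the spectral shift function $\xi(t)=\mu'((t,\infty))$, which is of bounded variation.

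Let $\bC^\pm$ be the open upper and lower half-planes. For a finite real measure or integrable real function $\xi$, and $w\notin\bR$, put
\[
G_\xi(w)=\int\frac{\xi(dt)}{w-t},\qquad \hat\xi(w)=-\frac1\pi\im G_\xi(w).
\]
On $\bC^+$ the function $\hat\xi$ is the Poisson integral of $\xi$, and $\hat\xi(\bar w)=-\hat\xi(w)$.

\section{The Anticommutator and the Commutator}\label{sec:commutator}

In this section $k=2$ and $p=ax_1x_2+bx_2x_1$ with $a,b\in\bC$. The anticommutator is the case $(a,b)=(1,1)$ and the commutator is the case $(a,b)=(i,-i)$. For $j\in\{1,2\}$ we write $l$ for the other index.

\subsection{The Formula}

\begin{nota}\label{nota:system}
Given series $A\in z+\bC[[z^{-1}]]$ and $c_1,c_2,v_1,v_2\in\bC[[z^{-1}]]$, let
\[
q_j(t)=A-(a+b)\,c_l\,(t-c_j)-\frac{ab\,v_l}{A}\,(t-c_j)^2 .
\]
We require that
\begin{equation}\label{eq:system}
z=A+(a+b)c_1c_2+\frac{ab\,v_1v_2}{A},\qquad
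c_j=\frac{\mu_j(t/q_j)}{\mu_j(1/q_j)},\qquad
v_j=\frac{\mu_j\big((t-c_j)^2/q_j\big)}{\mu_j(1/q_j)} .
\end{equation}
So $c_j$ and $v_j$ are the mean and variance of $\mu_j$ reweighted by $1/q_j$. We let $\alpha_j,\beta_j\in\bC[[z^{-1/2}]]$ be the roots of
\[
\lambda^2-(a+b)\,c_l\,\lambda-ab\,v_l=0 .
\]
\end{nota}

\begin{lem}\label{lem:system}
The system (\ref{eq:system}) has exactly one solution. The constant terms of $c_j$ and $v_j$ are the mean and the variance of $\mu_j$.
\end{lem}

\begin{proof}
Write the first equation as $A/z=1-(a+b)c_1c_2/z-ab\,v_1v_2/(zA)$, and the last as $v_j=\mu_j(t^2/q_j)/\mu_j(1/q_j)-\big(\mu_j(t/q_j)/\mu_j(1/q_j)\big)^2$. In the quotients we may replace $q_j$ by $q_j/A=1+O(z^{-1})$. The coefficient of $z^{-n}$ in each right hand side then involves only coefficients of order less than $n$ of $A/z$, $c_j$, and $v_j$. So the equations determine all coefficients recursively.
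\end{proof}

\begin{thm}\label{thm:main}
Let $x_1$ and $x_2$ be infinitesimally free, with arbitrary infinitesimal distributions, and let $p=ax_1x_2+bx_2x_1$. Then
\begin{equation}\label{eq:main}
G_p=\Big(A-\frac{ab\,v_1v_2}{A}\Big)^{-1},\qquad
g_p=\mu_1'\Big(\frac{\partial_zq_1}{q_1}\Big)+\mu_2'\Big(\frac{\partial_zq_2}{q_2}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:main cumulants}
\sum_{n\ge1}\frac{\kappa_n'(p)}{n}\,G_p^{\,n}=\sum_{j=1}^2\sum_{n\ge1}\frac{(\alpha_j^n+\beta_j^n)\,\kappa_n'(x_j)}{n}\,G_p^{\,n}.
\end{equation}
\end{thm}

The proof applies to a linearization of $p$ a factorization of resolvents of the kind used by Haagerup \cite{H} and Lehner \cite{L}.

\begin{proof}
We work with matrices over $\cP((z^{-1/2}))$, and apply $\phi$ entrywise. Let
\[
y_j=x_j-c_j,\qquad \ell_j=A-(a+b)c_ly_j,\qquad \gamma_1=bv_2/A,\qquad \gamma_2=av_1/A,
\]
and
\begin{gather*}
L_1=\begin{bmatrix}\ell_1&-ay_1&0\\0&1&-\gamma_1\\-y_1&0&1\end{bmatrix},\qquad
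L_2=\begin{bmatrix}\ell_2&0&-by_2\\-y_2&1&0\\0&-\gamma_2&1\end{bmatrix},\\
K=\begin{bmatrix}A(1-\gamma_1\gamma_2)&0&0\\0&1&-\gamma_1\\0&-\gamma_2&1\end{bmatrix}.
\end{gather*}
By the first equation of (\ref{eq:system}),
\[
L:=L_1+L_2-K=\begin{bmatrix}z-p+ay_1y_2+by_2y_1&-ay_1&-by_2\\-y_2&1&0\\-y_1&0&1\end{bmatrix}.
\]
Thus $L$ is the product of an upper unitriangular matrix, $\diag(z-p,1,1)$, and a lower unitriangular matrix. In particular the $(1,1)$ entry of $L^{-1}$ is $(z-p)^{-1}$.

We claim that $\phi(L_j^{-1})=K^{-1}$. We have $\det L_1=\ell_1-a\gamma_1y_1^2=q_1(x_1)$ and
\[
L_1^{-1}=\frac1{q_1(x_1)}\begin{bmatrix}1&ay_1&a\gamma_1y_1\\\gamma_1y_1&\ell_1&\gamma_1\ell_1\\y_1&ay_1^2&\ell_1\end{bmatrix}.
\]
Let $\theta=\mu_1(1/q_1)$. By (\ref{eq:system}), $\phi(y_1/q_1(x_1))=0$ and $\phi(y_1^2/q_1(x_1))=\theta v_1$. Hence $1=\mu_1(q_1/q_1)=\theta A(1-\gamma_1\gamma_2)$, and
\[
\phi(L_1^{-1})=\theta\begin{bmatrix}1&0&0\\0&A&\gamma_1A\\0&\gamma_2A&A\end{bmatrix}=K^{-1}.
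\]
The case $j=2$ follows on exchanging the indices $1$ and $2$, the numbers $a$ and $b$, and the last two rows and columns. This proves the claim, and shows also that $\det L_2=q_2(x_2)$.

Let $B_j=L_j^{-1}K-I$. The entries of $B_j$ and of $\partial_zB_j$ are series whose coefficients are centred elements of $\bC[x_j]$. With $D=\diag(z^{-1/2},1,1)$, both $DL_jD$ and $DKD$ are $I+O(z^{-1/2})$. So $D^{-1}B_jD=O(z^{-1/2})$, and $\sum_n(B_1B_2)^n$ converges as a formal series. Now
\[
L_1^{-1}LL_2^{-1}K=(I+B_2)+(I+B_1)-(I+B_1)(I+B_2)=I-B_1B_2,
\]
that is,
\begin{equation}\label{eq:factorization}
L=L_1\,(I-B_1B_2)\,K^{-1}L_2 .
\end{equation}
Therefore $L^{-1}=(I+B_2)\sum_{n\ge0}(B_1B_2)^n(I+B_1)K^{-1}$. By freeness $\phi(L^{-1})=K^{-1}$, and the $(1,1)$ entry is the formula for $G_p$. Note that $\mu_j(1/q_j)=G_p$.

For an invertible matrix $S$ let $\Theta(S)=(\Tr\otimes\phi')(S^{-1}\partial_zS)$. As $\phi'$ is a trace, $\Theta(S_1S_2)=\Theta(S_1)+\Theta(S_2)$. Also $\Theta$ vanishes on unitriangular matrices and, since $\phi'(1)=0$, on matrices with scalar entries. Hence $\Theta(L)=g_p$ and $\Theta(K^{-1})=0$. The entries of $L_j$ commute, so $\Theta(L_j)=\mu_j'(\partial_zq_j/q_j)$ by Jacobi's formula. Finally
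\[
\Theta(I-B_1B_2)=-\sum_{n\ge0}(\Tr\otimes\phi')\Big((B_1B_2)^n\big((\partial_zB_1)B_2+B_1\partial_zB_2\big)\Big)=0
\]
by Lemma \ref{lem:trace}, because only cyclically reduced words occur. Applying $\Theta$ to (\ref{eq:factorization}) gives the formula for $g_p$.

Integrating this formula in $z$, and using
\begin{equation}\label{eq:q factors}
q_j(x_j)=A\,(1-\alpha_jy_j/A)(1-\beta_jy_j/A),
\end{equation}
we obtain
\[
\phi'\big(\log(1-p/z)\big)=\sum_{j=1}^2\phi'\big(\log(1-\alpha_jy_j/A)+\log(1-\beta_jy_j/A)\big).
\]
By (\ref{eq:q factors}) we have $\phi\big((1-\alpha_jy_j/A)^{-1}\big)=\phi\big((A-\beta_jy_j)/q_j(x_j)\big)=AG_p$, and likewise for $\beta_j$. Now (\ref{eq:cumulants}) is a family of polynomial identities in the moments, so it applies to $y=y_j$ with $w=\alpha_j/A$ or $w=\beta_j/A$. Applying it also to $y=p$ with $w=1/z$ gives (\ref{eq:main cumulants}).
\end{proof}

\begin{rem}
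Suppose $x_2$ is infinitesimal, so that $\mu_2=\delta_0$. Then $c_2=v_2=0$ and $A=q_1=z$. Hence $c_1=\phi(x_1)$, $v_1=\kappa_2(x_1)$, and $\alpha_1=\beta_1=0$. The series $\alpha_2$ and $\beta_2$ are constant: they equal $\phi(x_1)\pm\sqrt{\phi(x_1^2)}$ for the anticommutator and $\pm\sqrt{\kappa_2(x_1)}$ for the commutator. So (\ref{eq:main cumulants}) reduces to the two theorems of \cite[\S3]{MT}. The formula for $G_p$ is another form of the known solutions \cite{NS98,Va,FMNS} of the free problem, chosen so as to exhibit $q_1$ and $q_2$.
\end{rem}

\subsection{Random Matrix Examples}

Let $D_1$ and $D_2$ be deterministic $N\times N$ matrices of bounded norm such that $\tr f(D_j)=\mu_j(f)+N^{-1}\mu_j'(f)+o(N^{-1})$ for all polynomials $f$. Let $U$ be a Haar unitary. Expected mixed moments of $D_1$ and $UD_2U^*$ agree with those of free variables up to $O(N^{-2})$ (see \cite{CDG}). By (\ref{eq:derivative}), Theorem \ref{thm:main} therefore gives the terms of order $1$ and $1/N$ in the expected moments of their anticommutator and commutator.

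For instance, let $\mu_1$ and $\mu_2$ be standard semicircular and $ab=1$. Define $s=z^{-1}+\cdots$ by $z=(1+2s^2)\sqrt{1+s^2}/s$, and let $\omega=s+s^{-1}$. Then (\ref{eq:system}) is solved by $c_j=0$, $v_j=1+s^2$, and $A=\omega\sqrt{1+s^2}$. Indeed $q_j$ is then proportional to $\omega^2-t^2$, and $\mu_j(1/(\omega^2-t^2))=s/\omega$ while $\mu_j(t^2/(\omega^2-t^2))=s^2$. So for both the anticommutator and the commutator, and for all $\mu_1'$ and $\mu_2'$,
\[
G_p=\frac{s}{\sqrt{1+s^2}},\qquad g_p=\sum_{j=1}^2\big(g_{x_j}(\omega)-g_{x_j}(-\omega)\big)\,\omega' .
\]

\section{The Infinitesimal Distribution of an Arbitrary Polynomial}\label{sec:polynomials}

\subsection{A Finite Rank Model}

We first write $\phi'$ as a trace of finite rank perturbations. The representations below are instances of the conditionally free product of Bo\.zejko, Leinert, and Speicher \cite{BLS}. Other links between conditional and infinitesimal freeness are found in \cite{BS,CDG,CG,FH}.

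\begin{nota}\label{nota:model}
Fix $j$. Let $V^\circ$ be the span of the reduced words with $i_n\ne j$, let $V=\bC1\oplus V^\circ$, and let $e$ be the projection of $V$ onto $\bC1$ along $V^\circ$. Left multiplication by $x_l$ preserves $V$ when $l\neq j$, and left multiplication by $x_j$ preserves $V^\circ$. For $t\in\bC$ let $\pi_t$ be the representation of $\cP$ on $V$ in which the generators act by these multiplications and $\pi_t(x_j)1=t1$. Define $\psi_t$ by $e\,\pi_t(Q)1=\psi_t(Q)1$.
\end{nota}

Thus $\pi_t(x_j)=\pi_0(x_j)+te$, and $\pi_t(x_l)$ does not depend on $t$ for $l\ne j$. Writing $\partial_jQ=\sum Q_{(1)}\otimes Q_{(2)}$, we get by telescoping
\begin{equation}\label{eq:telescope}
\pi_t(Q)-\pi_0(Q)=t\sum\pi_t(Q_{(1)})\,e\,\pi_0(Q_{(2)}).
\end{equation}
This operator has finite rank, and its trace $T_{j,t}(Q)$ is a polynomial in $t$. The Leibniz rule gives
\begin{equation}\label{eq:T derivative}
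\frac{d}{dt}T_{j,t}(Q)=\sum\psi_t(Q_{(2)}Q_{(1)}).
\end{equation}

\begin{prop}\label{prop:model}
For all $Q\in\cP$ we have $\phi'(Q)=\sum_{j=1}^k\mu_j'\big(t\mapsto T_{j,t}(Q)\big)$.
\end{prop}

\begin{proof}
We check the conditions of Lemma \ref{lem:trace}. If $F_i=\pi_t(Q_i)-\pi_0(Q_i)$, then
\[
T_{j,t}(Q_1Q_2)=\Tr\big(F_1\pi_0(Q_2)+\pi_0(Q_1)F_2+F_1F_2\big),
\]
which is symmetric in $Q_1$ and $Q_2$. So $T_{j,t}$ is a trace. It vanishes on $\bC[x_l]$ for $l\neq j$, and $T_{j,t}(f(x_j))=f(t)-f(0)$. So the right hand side has the correct restrictions.

Let $Q=a_1\cdots a_n$ be cyclically reduced. Since $e\pi_t(x_j)=\pi_t(x_j)e=te$, equation (\ref{eq:T derivative}) becomes
\[
\frac{d}{dt}T_{j,t}(Q)=\sum_{m:\,i_m=j}a_m'(t)\,\psi_t(a_{m+1}\cdots a_na_1\cdots a_{m-1}),
\]
where $a_m'$ is the derivative of the polynomial $a_m$. Each word $w=a_{m+1}\cdots a_{m-1}$ here is reduced, and its last letter is not in $\bC[x_j]$. Hence $\pi_t(w)1=w\in V^\circ$ and $\psi_t(w)=0$. As $T_{j,0}=0$, we conclude that $T_{j,t}(Q)=0$.
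\end{proof}

\subsection{The Determinant}

Let $P\in\cP$, fix $j$, and write $\partial_jP$ as in (\ref{eq:legs}). Coassociativity says that $\sum_n\partial_ju_n\otimes\tilde u_n=\sum_mu_m\otimes\partial_j\tilde u_m$. By linear independence there are $w_{mn}\in\cP$ with
\begin{equation}\label{eq:w}
\partial_ju_n=\sum_mu_m\otimes w_{mn},\qquad \partial_j\tilde u_m=\sum_nw_{mn}\otimes\tilde u_n .
\end{equation}

\begin{nota}
Define $r_j\times r_j$ matrices by $N_{mn}=\psi_0(w_{mn})$ and $M_{mn}(z)=\psi_0(\tilde u_m(z-P)^{-1}u_n)$. Let
\[
\Lambda_j(z)=N+M(z),\qquad \Delta_j(z,t)=\det\big(I-t\Lambda_j(z)\big).
\]
\end{nota}

These depend on $P$ and $\mu_1,\dots,\mu_k$, but not on $\mu_1',\dots,\mu_k'$. Note that $N$ is the matrix of $(\mathrm{id}\otimes\psi_0)\partial_j$ on the span of the $u_m$. This map lowers degree, so $N$ is nilpotent. Hence $\Delta_j=1+O(z^{-1})$, and $\Delta_j$ has degree at most $r_j$ in $t$.

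\begin{thm}\label{thm:determinant}
Let $x_1,\dots,x_k$ be infinitesimally free and $P\in\cP$. Then
\[
g_P(z)=\sum_{j=1}^k\mu_j'\Big(t\mapsto\frac{\partial_z\Delta_j(z,t)}{\Delta_j(z,t)}\Big).
\]
\end{thm}

\begin{proof}
Fix $j$ and let $P_t=\pi_t(P)$ and $R_t=(z-P_t)^{-1}$. Let $U_t:\bC^{r_j}\to V$ send the $m$th basis vector to $\pi_t(u_m)1$, and write $U=U_0$. Define $W:V\to\bC^{r_j}$ by $(W\eta)_m1=e\,\pi_0(\tilde u_m)\eta$. Then $M=WR_0U$.

By (\ref{eq:telescope}) for $P$ we have $P_t-P_0=tU_tW$. By (\ref{eq:telescope}) for the $u_n$, together with (\ref{eq:w}), we have $U_t=U+tU_tN$. So $P_t=P_0+UCW$ with $C=t(I-tN)^{-1}$. Consequently
\[
R_t-R_0=\sum_{n\ge1}R_0(UCWR_0)^n=R_0U(I-CM)^{-1}CWR_0 .
\]
As $WR_0^2U=-\partial_zM$, we get
\[
\Tr(R_t-R_0)=-\Tr\big((I-CM)^{-1}C\,\partial_zM\big)=\partial_z\log\det(I-CM).
\]
Since $\det(I-tN)=1$, we have $\det(I-CM)=\Delta_j(z,t)$. Now apply Proposition \ref{prop:model} to each power of $P$.
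\end{proof}

\begin{rem}\label{rem:delta}
For $P=ax_1x_2+bx_2x_1$ we have $\Delta_j(z,t)=q_j(t)/q_j(0)$. To see this, take $\mu_j'=\delta_t-\delta_0$ and $\mu_l'=0$ in Theorems \ref{thm:main} and \ref{thm:determinant}. The two series then have the same logarithmic derivative, and both have constant term $1$. For $P=x_1+x_2$, Theorem \ref{thm:determinant} is the subordination formula of \cite{BS}. A determinant built from matrix-valued subordination functions is used in \cite{BBC} to locate outliers. The size $r_j$ of $\Delta_j$ does not depend on a choice of linearization.
\end{rem}

\section{Self-adjoint Polynomials and Spectral Shift Functions}\label{sec:shift}

In this section $P=P^*$, and $\mu_1,\dots,\mu_k$ are compactly supported probability measures on $\bR$. We take $\tilde u_m=\epsilon_mu_m^*$ in (\ref{eq:legs}) and put $J=\diag(\epsilon_m)$.

Complete $V$ for the semi-inner product $\langle u,v\rangle=\phi(v^*u)$. Left multiplication by $x_l$ is symmetric, and bounded by the largest modulus of a point in the support of $\mu_l$. Also $1\perp V^\circ$. So for real $t$, $\pi_t$ is a $*$-representation by bounded operators and $\psi_t(Q)=\langle\pi_t(Q)1,1\rangle$. With $U$ and $P_0$ as in the proof of Theorem \ref{thm:determinant},
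\begin{equation}\label{eq:H}
\Lambda_j(z)=JH(z),\qquad H(z)=JN+U^*(z-P_0)^{-1}U .
\end{equation}
In particular $\Lambda_j$ and $\Delta_j$ are analytic in $z$ off the spectrum of $P_0$.

\subsection{The General Case}

\begin{lem}\label{lem:zeros}
For $z\in\bC^+$ the polynomial $t\mapsto\Delta_j(z,t)$ has no real zero, at most $r_j^+$ zeros in $\bC^+$, and at most $r_j^-$ zeros in $\bC^-$. If $U$ is injective, both bounds are attained.
\end{lem}

\begin{proof}
The first equation of (\ref{eq:w}) gives $\partial_ju_n^*=\sum_mw_{mn}^*\otimes u_m^*$. The second gives $\epsilon_n\partial_ju_n^*=\sum_m\epsilon_mw_{nm}\otimes u_m^*$. So $(\epsilon_mw_{mn})^*=\epsilon_nw_{nm}$, and $JN$ is Hermitian. Hence for $v\in\bC^{r_j}$,
\[
\im\langle H(z)v,v\rangle=-(\im z)\,\|(z-P_0)^{-1}Uv\|^2\le0 .
\]
The zeros of $\Delta_j(z,\cdot)$ are the reciprocals of the non-zero eigenvalues of $JH(z)$. Suppose $JH(z)v=\lambda v$ with $v\ne0$ and $\lambda$ real. Then $\langle H(z)v,v\rangle=\lambda\langle Jv,v\rangle$ is real, so $Uv=0$. Thus $Nv=\lambda v$, and $\lambda=0$ because $N$ is nilpotent.

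If $S$ is any matrix with negative definite imaginary part, then $JS$ has no real eigenvalue, since $\langle Sv,v\rangle$ is never real for $v\neq0$. The set of such $S$ is convex and contains $-iI$. So each such $JS$ has $r_j^+$ eigenvalues in $\bC^-$ and $r_j^-$ in $\bC^+$. If $U$ is injective, take $S=H(z)$. In general, take $S=H(z)-i\delta I$ and let $\delta\downarrow0$.
\end{proof}

\begin{thm}\label{thm:shift}
Suppose each $\mu_j'$ has a spectral shift function $\xi_j$. Then $f\mapsto\phi'(f(P))$ has a spectral shift function $\xi_P$, and for $z\in\bC^+$,
\begin{equation}\label{eq:subordination}
G_{\xi_P}(z)=\sum_{j=1}^k\ \sum_{\omega:\ \Delta_j(z,\omega)=0}G_{\xi_j}(\omega),
\end{equation}
the zeros being counted with multiplicity. If $-m_j^-\le\xi_j\le m_j^+$ on $\bR$, then
\begin{equation}\label{eq:bounds}
-\sum_j(r_j^+m_j^-+r_j^-m_j^+)\ \le\ \xi_P\ \le\ \sum_j(r_j^+m_j^++r_j^-m_j^-).
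\end{equation}
In particular $\|\xi_P\|_\infty\le\sum_jr_j\|\xi_j\|_\infty$.
\end{thm}

\begin{proof}
For a polynomial $f$, equation (\ref{eq:T derivative}) gives
\[
\frac{d}{dt}T_{j,t}(f(P))=\sum_m\epsilon_m\big\langle f'(P_t)\,\pi_t(u_m)1,\ \pi_t(u_m)1\big\rangle ,
\]
an instance of the formula of Birman and Solomyak \cite{BiS}. By Proposition \ref{prop:model}, $\phi'(f(P))$ is obtained by integrating this against $\xi_j(t)\,dt$ and summing over $j$. Let $E$ be a compact interval containing the spectrum of $P_t$ for every $j$ and every $t$ in the support of $\xi_j$. Then $\phi'(f(P))$ is real for real $f$, and bounded by a constant times $\sup_E|f'|$. So there is a finite real measure $\xi_P$ on $E$ with $\phi'(f(P))=\int f'\,d\xi_P$.

For large $|z|$ we have $G_{\xi_P}(z)=\sum_{n\ge1}\phi'(P^n)/(nz^n)$. Integrating Theorem \ref{thm:determinant} in $z$, we find
\begin{equation}\label{eq:kernel}
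G_{\xi_P}(z)=-\sum_j\mu_j'\big(\log\Delta_j(z,\cdot)\big)=-\sum_j\int\frac{\partial_t\Delta_j(z,t)}{\Delta_j(z,t)}\,\xi_j(t)\,dt .
\end{equation}
Here the series for $\log\Delta_j$ converges uniformly for $t$ in compact subsets of $\bC$ once $|z|$ is large. By Lemma \ref{lem:zeros} the last expression is analytic on $\bC^+$, so it equals $G_{\xi_P}$ there. Since $-\partial_t\Delta_j/\Delta_j=\sum_\omega(\omega-t)^{-1}$, this is (\ref{eq:subordination}).

Taking imaginary parts gives
\begin{equation}\label{eq:poisson}
\hat\xi_P(z)=\sum_j\sum_\omega\hat\xi_j(\omega).
\end{equation}
We have $\hat\xi_j(\omega)\in[-m_j^-,m_j^+]$ if $\omega\in\bC^+$, and $\hat\xi_j(\omega)\in[-m_j^+,m_j^-]$ if $\omega\in\bC^-$. Also $m_j^\pm\ge0$, since $\xi_j$ has compact support. By Lemma \ref{lem:zeros}, $\hat\xi_P$ satisfies the bounds (\ref{eq:bounds}) on $\bC^+$. As $\hat\xi_P(s+i\eta)\,ds$ converges weakly to $\xi_P$ when $\eta\downarrow0$, the measure $\xi_P$ has a density that satisfies the same bounds.
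\end{proof}

We call $P$ \textit{affine} in $x_j$ if no monomial of $P$ contains $x_j$ twice.

\begin{prop}\label{prop:sharp}
Suppose $P$ is affine in $x_j$, and $\mu_l$ has infinite support for all $l\neq j$. Let $\mu_j'=\delta_T+\delta_{-T}-2\delta_0$, and $\mu_l'=0$ for $l\ne j$. Then $\|\xi_j\|_\infty=1$, and $\|\xi_P\|_\infty=r_j$ for all large $T$.
\end{prop}

\begin{proof}
We have $\xi_j=1_{(0,T)}-1_{(-T,0)}$. The $u_m$ do not involve $x_j$, so $N=0$ and $\pi_0(u_m)1=u_m$. Reduced words in the orthogonal polynomials of the $\mu_l$, $l\ne j$, are orthogonal and have non-zero norm. Hence $U$ is injective.

Fix a real $s>\|P_0\|$. Then $H(s)$ is positive definite, so the eigenvalues of $JH(s)$ are real and non-zero. Take $T$ larger than the moduli of their reciprocals. For $z=s+i\eta$ with $\eta>0$, the matrix $H(z)$ has positive definite real part and negative definite imaginary part. An eigenvalue of $JH(z)$ with eigenvector $v$ equals $\langle H(z)v,v\rangle/\langle Jv,v\rangle$. So each of the $r_j$ zeros $\omega$ lies in the first or the third quadrant. As $\eta\downarrow0$ they therefore approach $(0,T)$ from above or $(-T,0)$ from below. In both cases $\hat\xi_j(\omega)\to1$. By (\ref{eq:poisson}), $\hat\xi_P(z)\to r_j$, so $\|\xi_P\|_\infty\geq r_j$. The reverse inequality is in Theorem \ref{thm:shift}.
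\end{proof}

\begin{rem}
Every pair $(r_1^+,r_1^-)$ occurs for a polynomial affine in $x_1$, namely for $\sum_m\epsilon_mx_2^mx_1x_2^m$. For other polynomials $r_j$ may exceed the best constant: $P=x_1^3$ has $r_1=3$, while $\|\xi_P\|_\infty=\|\xi_1\|_\infty$. By (\ref{eq:kernel}), the best constant for given $P$ and $\mu_1,\dots,\mu_k$ is always
\[
\sup_{z\in\bC^+}\ \frac1\pi\int_\bR\Big|\im\frac{\partial_t\Delta_j(z,t)}{\Delta_j(z,t)}\Big|\,dt .
\]
We do not have an algebraic expression for its supremum over the marginals when $P$ is not affine in $x_j$.
\end{rem}

\subsection{The Anticommutator and Commutator Case}

\begin{cor}\label{cor:four functions}
Let $p=ax_1x_2+\bar ax_2x_1$ with $a\ne0$. Suppose that neither $\mu_1$ nor $\mu_2$ is a point mass, and label the roots in Notation \ref{nota:system} so that $\alpha_j(\infty)>0>\beta_j(\infty)$. Then
\[
\omega_j^+=c_j+\frac{A}{\alpha_j},\qquad \omega_j^-=c_j+\frac{A}{\beta_j}
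\]
converge near infinity and extend to analytic maps $\omega_j^\pm:\bC^+\to\bC^\pm$. If $\mu_1'$ and $\mu_2'$ have spectral shift functions, then on $\bC^+$,
\[
G_{\xi_p}=\sum_{j,\pm}G_{\xi_j}\circ\omega_j^\pm,\qquad
g_p=\sum_{j,\pm}(g_{x_j}\circ\omega_j^\pm)\,(\omega_j^\pm)' .
\]
Moreover $\|\xi_p\|_\infty\le2\|\xi_1\|_\infty+2\|\xi_2\|_\infty$, and for no such $\mu_1,\mu_2$ can either constant be lowered.
\end{cor}

\begin{proof}
The $u_m$ form a basis of the span of $1$ and $x_l$, so $U$ is injective. By Lemma \ref{lem:zeros}, $\Delta_j(z,\cdot)$ has one simple zero in each half-plane, and these depend analytically on $z\in\bC^+$. By Remark \ref{rem:delta} and (\ref{eq:q factors}), their expansions at infinity are the two stated series. The formula for $G_{\xi_p}$ is (\ref{eq:subordination}), and that for $g_p=-G_{\xi_p}'$ is its derivative. The last assertion follows from Theorem \ref{thm:shift} and the proof of Proposition \ref{prop:sharp}, where the hypothesis on the supports served only to make $U$ injective.
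\end{proof}

We now show that spectral shift functions cannot be replaced by signed measures. We use the following result of Biane \cite{Bi}. Let $\sigma$ be a finite positive measure on $\bR$, and put
\[
\tau(u)=\inf\Big\{y\ge0:\int\frac{\sigma(dt)}{(u-t)^2+y^2}\le1\Big\}.
\]
Then $\tau$ is continuous, and $w\mapsto w+G_\sigma(w)$ is a homeomorphism of $\{u+iy:y\ge\tau(u)\}$ onto $\bC^+\cup\bR$ that is conformal in the interior.

\begin{thm}\label{thm:not a measure}
There are compactly supported probability measures $\mu_1$ and $\mu_2$ such that, for $\mu_1'=\delta_1-\delta_0$ and $\mu_2'=0$, the functional $f\mapsto\phi'(f(p))$ is not given by a compactly supported finite signed measure. This holds both for $p=x_1x_2+x_2x_1$ and for $p=i(x_1x_2-x_2x_1)$.
\end{thm}

\begin{proof}
Let
\[
\sigma=\sum_{n\ge1}\frac{4^{-n}}{64n^2}\,(\delta_{2^{-n}}+\delta_{-2^{-n}}).
\]
Let $\mu_1$ be the symmetric, compactly supported probability measure with $1/G_{\mu_1}(w)=w-G_\sigma(w)$, and let $\mu_2=\frac12(\delta_1+\delta_{-1})$. In both cases $ab=1$. By symmetry, (\ref{eq:system}) is solved with $c_1=c_2=0$. Then $v_2=1$ and $q_1=(A^2-t^2)/A$. Thus $\mu_1(1/q_1)=G_{\mu_1}(A)$ and $\mu_1(t^2/q_1)=A^2G_{\mu_1}(A)-A$, so $v_1=AG_\sigma(A)$. Therefore
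\[
z=A+G_\sigma(A),\qquad \omega_1^\pm=\pm A .
\]
By Biane's result $A$ extends continuously to $\bC^+\cup\bR$, and it maps $\bR$ homeomorphically onto the graph of $\tau$.

Here $\xi_1=1_{(0,1)}$. By (\ref{eq:poisson}), $\hat\xi_p=h\circ A$, where $h$ is the Poisson integral of $1_{(0,1)}-1_{(-1,0)}$. The function $h$ is continuous on $\bC^+\cup\bR$ except at $0$ and $\pm1$. So on the interval where $0<\operatorname{Re}A(s)<1$, the function $\xi_p$ agrees almost everywhere with the continuous function $h\circ A$. It suffices to show that $u\mapsto h(u+i\tau(u))$ has infinite variation on $(0,1)$.

If $u=3\cdot2^{-n-1}$, then $|u-t|\ge|t|/4$ for every atom $t$ of $\sigma$. So
\[
\int\frac{\sigma(dt)}{(u-t)^2}\le32\sum_{m\ge1}\frac1{64m^2}=\frac{\pi^2}{12}<1 .
\]
Hence $\tau(u)=0$ and $h(u+i\tau(u))=1$. If $u=2^{-n}$, then $\tau(u)\ge\sigma(\{u\})^{1/2}=u/(8n)$. Since $h(w)\le1-\pi^{-1}\arg w$, we get
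\[
h(u+i\tau(u))\le1-\frac1\pi\arctan\frac1{8n}.
\]
The two sequences of points interlace and $\sum_n\arctan\frac1{8n}=\infty$, so the variation is infinite.
\end{proof}

\section{The Kolmogorov Distance between Polynomials in Free Variables}\label{sec:kolmogorov}

Let $d_K(\mu,\nu)=\sup_t|(\mu-\nu)((t,\infty))|$. For $P=P^*$ and Borel probability measures $\mu_1,\dots,\mu_k$ on $\bR$, let $P[\mu_1,\dots,\mu_k]$ be the law of $P$ evaluated at free self-adjoint operators with these laws. The operators are affiliated with a tracial $W^*$-probability space, as in \cite{BV}.

\begin{thm}\label{thm:kolmogorov}
For every self-adjoint $P\in\cP$ and all Borel probability measures $\mu_j$ and $\nu_j$ on $\bR$,
\[
d_K\big(P[\mu_1,\dots,\mu_k],\,P[\nu_1,\dots,\nu_k]\big)\le\sum_{j=1}^kr_j\,d_K(\mu_j,\nu_j).
\]
If $P$ is affine in $x_j$, the constant $r_j$ cannot be lowered. In particular the best constants for the free anticommutator and the free commutator are $r_1=r_2=2$.
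\end{thm}

\begin{proof}
Let $C$ denote the right hand side, and suppose first that all the measures have compact support. Let $\phi_s$ be the free product of the probability measures $(1-s)\mu_j+s\nu_j$, for $0\le s\le1$. By (\ref{eq:derivative}), for each $s$ the variables $x_j$ are infinitesimally free with respect to $(\phi_s,\frac{d}{ds}\phi_s)$, with $\mu_j'=\nu_j-\mu_j$. The corresponding spectral shift functions satisfy $\|\xi_j\|_\infty=d_K(\mu_j,\nu_j)$.

The interval $E$ in the proof of Theorem \ref{thm:shift} can be chosen independent of $s$, and so large as to support the law of $P$ for all $s$. That theorem gives $|\frac{d}{ds}\phi_s(f(P))|\le C\int_E|f'|$ for all polynomials $f$. Let $\zeta(t)$ be the mass of $(t,\infty)$ under $P[\nu_1,\dots,\nu_k]-P[\mu_1,\dots,\mu_k]$. Integrating in $s$, we get
\[
\Big|\int_Ef'\zeta\Big|=\big|\phi_1(f(P))-\phi_0(f(P))\big|\le C\int_E|f'| .
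\]
Polynomials are dense in $L^1(E)$ and $\zeta$ is right continuous, so $|\zeta|\le C$ everywhere.

In general, apply $t\mapsto\max(-n,\min(t,n))$ to each operator. This does not increase $d_K(\mu_j,\nu_j)$. As $n\to\infty$ the truncated operators converge in measure. Sums and products are continuous for this convergence, so the laws of $P$ converge weakly. The inequality passes to the limit because $d_K$ is lower semicontinuous for weak convergence.

Finally, suppose $P$ is affine in $x_j$ and the inequality holds with $c$ in place of $r_j$. Take $\mu_j=\delta_0$, and take $\mu_l=\nu_l$ semicircular for $l\ne j$. Let $\nu_j=\delta_0+s\mu_j'$, with $\mu_j'$ as in Proposition \ref{prop:sharp} and $0<s<1/2$. Then $d_K(\mu_j,\nu_j)=s$. With $\phi_s$ now as in (\ref{eq:derivative}), we get $|\phi_s(f(P))-\phi_0(f(P))|\le cs\int_E|f'|$ for a fixed compact interval $E$. Dividing by $s$ and letting $s\downarrow0$ gives $\|\xi_P\|_\infty\le c$. So $c\ge r_j$ by Proposition \ref{prop:sharp}.
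\end{proof}

\begin{rem}
Chistyakov and G\"otze \cite{ChG} showed that the normalized sum of $n$ free copies of a centred variable, of variance $1$ and third absolute moment $\rho$, is within $c\rho/\sqrt n$ of the semicircle law for $d_K$, where $c$ is an absolute constant. By Theorem \ref{thm:kolmogorov}, any self-adjoint polynomial in $k$ such sums, free from one another, is within $c\sum_jr_j\rho_j/\sqrt n$ of the same polynomial in a semicircular system. Slower rates are obtained in \cite{MS} and \cite{BM}, in the more general setting where the $k$ coordinates need not be free. Our method does not cover that setting.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} O. Arizmendi and A. Celestino, Polynomial with cyclic monotone elements with applications to random matrices with discrete spectrum, arXiv:1908.00562.

\bibitem{BM} M. Banna and T. Mai, Berry--Esseen bounds for the multivariate $\mathcal B$-free CLT and operator-valued matrices, arXiv:2105.02044.

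\bibitem{BBC} S. T. Belinschi, H. Bercovici, and M. Capitaine, On the outlying eigenvalues of a polynomial in large independent random matrices, arXiv:1703.08102.

\bibitem{BMS} S. T. Belinschi, T. Mai, and R. Speicher, Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem, arXiv:1303.3196.

\bibitem{BS} S. T. Belinschi and D. Shlyakhtenko, Free probability of type B: analytic interpretation and applications, \textit{Amer. J. Math.} \textbf{134} (2012), 193--234.

\bibitem{BV} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, \textit{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem{Bi} P. Biane, On the free convolution with a semi-circular distribution, \textit{Indiana Univ. Math. J.} \textbf{46} (1997), 705--718.

\bibitem{BiS} M. Sh. Birman and M. Z. Solomyak, Remarks on the spectral shift function, \textit{J. Soviet Math.} \textbf{3} (1975), 408--419.

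\bibitem{BLS} M. Bo\.zejko, M. Leinert, and R. Speicher, Convolution and limit theorems for conditionally free random variables, \textit{Pacific J. Math.} \textbf{175} (1996), 357--388.

\bibitem{CDG} G. C\'ebron, A. Dahlqvist, and F. Gabriel, Freeness of type B and conditional freeness for random matrices, arXiv:2205.01926.

\bibitem{CG} G. C\'ebron and N. Gilliers, Asymptotic cyclic-conditional freeness of random matrices, arXiv:2207.06249.

\bibitem{ChG} G. P. Chistyakov and F. G\"otze, Asymptotic expansions in the CLT in free probability, \textit{Probab. Theory Related Fields} \textbf{157} (2013), 107--156.

\bibitem{CHS} B. Collins, T. Hasebe, and N. Sakuma, Free probability for purely discrete eigenvalues of random matrices, arXiv:1512.08975.

\bibitem{CLS} B. Collins, F. Leid, and N. Sakuma, Matrix models for cyclic monotone and monotone independences, arXiv:2202.11666.

\bibitem{FMNS} M. F\'evrier, M. Mastnak, A. Nica, and K. Szpojankowski, Using Boolean cumulants to study multiplication and anticommutators of free random variables, arXiv:1907.10842.

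\bibitem{FN} M. F\'evrier and A. Nica, Infinitesimal non-crossing cumulants and free probability of type B, \textit{J. Funct. Anal.} \textbf{258} (2010), 2983--3023.

\bibitem{FH} K. Fujie and T. Hasebe, Free probability of type B prime, arXiv:2310.14582.

\bibitem{H} U. Haagerup, On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables, \textit{Fields Inst. Commun.} \textbf{12} (1997), 127--148.

\bibitem{K} M. G. Krein, On the trace formula in perturbation theory, \textit{Mat. Sbornik} \textbf{33} (1953), 597--626.

\bibitem{L} F. Lehner, On the computation of spectra in free probability, \textit{J. Funct. Anal.} \textbf{183} (2001), 451--471.

\bibitem{LS} F. Lehner and K. Szpojankowski, Free integral calculus I, arXiv:2311.04039.

\bibitem{MS} T. Mai and R. Speicher, Operator-valued and multivariate free Berry--Esseen theorems, arXiv:1202.2740.

\bibitem{M} J. A. Mingo, Non-crossing annular pairings and the infinitesimal distribution of the GOE, \textit{J. London Math. Soc.} \textbf{100} (2019), 987--1012.

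\bibitem{MT} J. A. Mingo and P.-L. Tseng, Infinitesimal operators and the distribution of anticommutators and commutators, arXiv:2308.02064.

\bibitem{NS98} A. Nica and R. Speicher, Commutators of free random variables, \textit{Duke Math. J.} \textbf{92} (1998), 553--592.

\bibitem{NS} A. Nica and R. Speicher, \textit{Lectures on the Combinatorics of Free Probability}, Cambridge Univ. Press, 2006.

\bibitem{Pe} D. Perales, On the anti-commutator of two free random variables, arXiv:2101.09444.

\bibitem{Sh} D. Shlyakhtenko, Free probability of type B and asymptotics of finite-rank perturbations of random matrices, arXiv:1509.08841.

\bibitem{T} P.-L. Tseng, A unified approach to infinitesimal freeness with amalgamation, arXiv:1904.11646.

\bibitem{Va} V. Vasilchuk, On the asymptotic distribution of the commutator and anticommutator of random matrices, \textit{J. Math. Phys.} \textbf{44} (2003), 1882--1908.

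\end{thebibliography}

\end{document}
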